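\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\nabla_\theta}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for the Hardy--Schr\"odinger operator]{Sharp Thresholds for Extremals of the Hardy--Schr\"odinger Operator on Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of least energy solutions of $-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_{2^*(s)}u^{2^*(s)-1}$ on a smooth domain $\Omega\Subset\Bn$ containing the origin, for all $n\ge3$, $0\le s<2$ and $\gamma<\frac{(n-2)^2}{4}$. For $s>0$ and $\gamma\geq0$, they are known to exist when $\lambda>0$ (high dimensions) or when the hyperbolic mass is positive (low dimensions). We show that these conditions are necessary on small balls centered at the origin, but not on general domains. For $\gamma<0$ we find the threshold that replaces them. It is negative beyond the Felli--Schneider curve, and there, in dimensions $3$ and $4$, extremals exist for every $\lambda$ in the coercive range. For $s=0$ we find the exact radius at which the picture changes. As a by-product, we disprove a conjecture of Ghoussoub and Robert on the Euclidean problem.
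\end{abstract}

\maketitle

\section{Introduction}

Hardy potentials on a Riemannian manifold can be built from the distance to a point, as in Carron \cite{Carron}, or from a Green function, as in Devyver--Fraas--Pinchover \cite{DFP}. On hyperbolic space, Sandeep--Tintarev \cite{ST} used the Green function to construct Hardy--Sobolev weights for which radial functions enjoy a scaling invariance. As in $\R^n$, the associated minimization problems are not compact, and one asks which linear perturbations produce extremals.

Let $\Bn$, $n\ge3$, be the Poincar\'e ball. We write $r=|x|$, $\rho$ for the geodesic distance to $0$, and $B_R=\{\rho<R\}$. The weights are
\[
V_q(r)=\frac{G'(r)^2(1-r^2)^2}{4(n-2)^2G(r)^{\frac{q+2}{2}}},\qquad\text{where}\quad G(r)=\int_r^1\frac{(1-\tau^2)^{n-2}}{\tau^{n-1}}\,d\tau .
\]
Throughout, $\Omega\Subset\Bn$ is a smooth domain containing $0$, $0\le s<2$, $p=2^*(s)=\frac{2(n-s)}{n-2}$ and $\gamma<\frac{(n-2)^2}4$. Let $\lambda_1=\lambda_1(\Omega)>0$ be the first Dirichlet eigenvalue of $-\Delta_{\Bn}-\gamma V_2$. For $\lambda<\lambda_1$, set
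\begin{equation}\label{mu}
\mu_{\gamma,\lambda}(\Omega)=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega\left(|\nabla_{\Bn}u|^2-\gamma V_2u^2-\lambda u^2\right)dv}{\left(\int_\Omega V_p|u|^p\,dv\right)^{2/p}} .
\end{equation}
If $u$ is an extremal, a multiple of $|u|$ is a positive solution of the Dirichlet problem for $-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_pu^{p-1}$.

This problem was introduced by Chan, Ghoussoub, Mazumdar, Shakerian and Faria \cite[Theorem 3]{CGMSF}. For $\gamma\geq 0$, they obtained extremals when $n\ge5$, $\gamma\le\frac{n(n-4)}4$ and $\lambda>\frac{n-2}{n-4}\big(\frac{n(n-4)}4-\gamma\big)$, and also when $\gamma>\max\{\frac{n(n-4)}4,0\}$ and the \emph{hyperbolic mass} of $\Omega$ is positive. The best result we know of is due to Ghoussoub--Mazumdar--Robert \cite[Theorem 1.1]{GMR}: if $0<s<2$ and $\gamma\ge0$, ground states exist when
\begin{equation}\label{known}
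\gamma\le\tfrac{n(n-4)}4\text{ and }\lambda>0,\qquad\text{or}\qquad \gamma>\tfrac{n(n-4)}4\text{ and the mass is positive.}
\end{equation}
These results leave open the cases $\gamma<0$ and $s=0$, and the question of necessity.

In $\R^n$, the corresponding theory goes back to Brezis--Nirenberg \cite{BN}, Jannelli \cite{J} and Druet \cite{Druet}, and was developed by Ghoussoub--Robert \cite{GR}. Suppose that $s>0$ or $\gamma>0$. In high dimensions, Euclidean extremals exist exactly for $\lambda>0$. In low dimensions, it is conjectured in \cite{GR} that there is never an extremal at the threshold value of $\lambda$, so that extremals would exist exactly when the mass is positive.

We shall see that the hyperbolic problem differs from the Euclidean one through a single function,
\begin{equation}\label{a}
a(\rho)=(n-2)\sinh^{n-2}\rho\int_\rho^\infty\frac{d\tau}{\sinh^{n-1}\tau},
\end{equation}
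which decreases from $1$ to $0$. In suitable cylindrical coordinates, $a^2$ multiplies the angular part of the energy. Curvature is thus invisible to radial functions and favors non-radial ones. The relevant parameters are
\[
\nu=\sqrt{\tfrac{(n-2)^2}{4}-\gamma}\qquad\text{and}\qquad \kappa=\frac{\nu^2(p^2-4)}{4(n-1)} .
\]
Note that $\nu\ge1$ means $\gamma\le\frac{n(n-4)}4$, and that $\kappa=1$ is the Felli--Schneider curve \cite{FS,DEL}. We have $\kappa<1$ whenever $\gamma\ge0$ and $(\gamma,s)\ne(0,0)$. When $\kappa<1$, we define $R_0$ by $a(R_0)^2=\kappa$. We distinguish two regimes:
\begin{itemize}
\item[(I)] $s>0$; or $s=0$, $\gamma>0$ and $\Omega\subset B_{R_0}$;
\item[(II)] $s=0$, and either $\gamma\le0$ or $\Omega\not\subset B_{R_0}$.
\end{itemize}
In regime (I), we define $\lambda_c$ as follows.
\[
\begin{array}{l|l}
\text{Parameters}&\lambda_c\\ \hline
\kappa\le1,\ \nu<1&\text{the unique zero, in $(0,\lambda_1)$, of the mass of }\Omega\\
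\kappa\le1,\ \nu\ge1,\text{ except for the next line}&0\\
\kappa=1,\ \nu>1,\ n=3&-\Lambda_3\\
\kappa>1,\ n\ge5&-\Lambda_n\\
\kappa>1,\ n=3,4&-\infty
\end{array}
\]
The constants $\Lambda_3,\Lambda_n\in(0,\infty)$ depend only on $n,s,\gamma$ and are given in \eqref{Lambda}. The mass is recalled in Section \ref{sec:mass}. Here is our main result.

\begin{theorem}[Existence of extremals]\label{T1}
Let $n\ge3$, $0\le s<2$ and $\gamma<\frac{(n-2)^2}4$. There is $\lambda_*=\lambda_*(\Omega)\in[-\infty,\lambda_1)$ such that $\mu_{\gamma,\lambda}(\Omega)$ is attained for $\lambda_*<\lambda<\lambda_1$ and is not attained for $\lambda<\lambda_*$. Moreover:
\begin{enumerate}
\item In regime {\rm(I)}, $\lambda_*\le\lambda_c$, and $\lambda_*$ is finite unless $\lambda_c=-\infty$. If $\lambda_*<\lambda_c$, then $\mu_{\gamma,\lambda_*}(\Omega)$ is attained.
\item In regime {\rm(II)}, $\lambda_*>0$ and $\mu_{\gamma,\lambda_*}(\Omega)$ is attained.
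\end{enumerate}
\end{theorem}

For $s>0$ and $\gamma\ge0$, the inequality $\lambda_*\le\lambda_c$ is the known result \eqref{known}, of which we give a short proof. Part (2) shows that \eqref{known}, and likewise the first condition of \cite{CGMSF}, do not extend to $s=0$ on arbitrary domains: take $n\geq5$, $\gamma=\frac{n(n-4)}4$ and $\Omega\not\subset B_{R_0}$. Next, we show that $\lambda_c$ cannot be improved.

\begin{theorem}[Optimality]\label{T2}
\begin{enumerate}
\item If $\kappa<1$, $\nu\ge1$ and $\Omega\subset B_{R_0}$, then $\mu_{\gamma,\lambda}(\Omega)$ is attained if and only if $\lambda>0$.
\item If $s>0$, $\kappa\ge1$ and $\nu\ge1$, then $\lambda_*(B_R)\to\lambda_c$ as $R\to0$.
\item If $\gamma\ge0$, $(\gamma,s)\neq(0,0)$, $\nu<1$ and $R$ is small enough, then $\mu_{\gamma,\lambda}(B_R)$ is attained if and only if the mass is positive.
\end{enumerate}
\end{theorem}

One might hope that $\lambda>\lambda_c$ is necessary on every domain. This is false, in both high and low dimensions.

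\begin{theorem}[Extremals below $\lambda_c$]\label{T3}
\begin{enumerate}
\item If $s>0$, then $\lambda_*(B_R)\to-\infty$ as $R\to\infty$. If in addition $\kappa<1$ and $\nu\ge1$, there is $R_*\in(R_0,\infty)$ such that the set of $\lambda<\lambda_1$ for which $\mu_{\gamma,\lambda}(\Omega)$ is attained is
\[
\begin{cases}(0,\lambda_1)&\text{if }\Omega\subsetneq B_{R_*},\\ [0,\lambda_1)&\text{if }\Omega=B_{R_*},\\ [\lambda_*,\lambda_1)\text{ with }\lambda_*<0&\text{if }\Omega\supsetneq B_{R_*}.\end{cases}
\]
\item Let $\nu<1$, $\kappa\le1$ and $(\gamma,s)\ne(0,0)$. There are balls $\Omega$, not centered at $0$, for which the mass at $\lambda_*$ is negative and $\mu_{\gamma,\lambda_*}(\Omega)$ is attained. The same holds for the Euclidean problem. In particular, the conjecture stated after Theorem 3 in \cite{GR} is false.
\end{enumerate}
\end{theorem}

The dichotomy ``an extremal exists at the threshold, or the threshold takes its critical value'' was established in other settings in \cite{DD,GR,CA}. We borrow the idea of $L^2$-concentration from Djadli--Druet \cite{DD}, and the use of the mass in test functions from Schoen \cite{Schoen} and \cite{GR,CGMSF}. The radial change of variables comes from \cite{ST,CGMSF}. We apply it to all functions, which lets us use the results of Dolbeault--Esteban--Loss \cite{DEL} and Frank--Peteranderl \cite{FP}.

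\section{Hardy--Sobolev type inequalities on the cylinder}

Let $\C=\R\times\Sp$, with measure $dt\,d\theta$. Define $t=t(\rho)$ and $w$ by
\[
g(\rho):=(n-2)\int_\rho^\infty\sinh^{1-n}\tau\,d\tau=e^{-(n-2)t},\qquad u=g^{1/2}\,w(t,\theta).
\]
Then $G=\frac{2^{n-2}}{n-2}g$. The set $\Omega\setminus\{0\}$ becomes a domain $D\subset\C$, the origin becomes the end $t=-\infty$, and balls $B_R$ become half-cylinders $\{t<T\}$. We let $T_\Omega=\sup_Dt$ and fix $T_0$ with $\{t\le T_0+1\}\subset D$. Set
\[
A(t)=a(\rho)^2,\qquad B(t)=A\sinh^2\rho=A^{\frac{n-1}{n-2}}e^{2t},\qquad A_\Omega=A(T_\Omega),
\]
and $|\nabla w|_A^2=w_t^2+A|\nt w|^2$, $\Delta_A=\partial_t^2+A\Delta_\theta$, $L_\lambda=-\Delta_A+\nu^2-\lambda B$.

\begin{lemma}\label{cyl}
The map $u\mapsto w$ identifies $H^1_0(\Omega)$ with $H^1_0(D)$. The numerator in \eqref{mu} equals
\[
Q_\lambda(w)=\int_D|\nabla w|_A^2+(\nu^2-\lambda B)w^2 ,
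\]
and the denominator is a constant multiple of $\|w\|_p^2$. Moreover $A'<0$, and as $t\to-\infty$,
\begin{equation}\label{asyA}
B\sim e^{2t},\qquad 1-A\sim\begin{cases}2e^t&\text{if }n=3,\\ 2|t|e^{2t}&\text{if }n=4,\\ \frac{n-2}{n-4}e^{2t}&\text{if }n\ge5.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $d\rho/dt=g\sinh^{n-1}\rho=\sqrt B$. Hence $dv=Bg^{-1}dt\,d\theta$ and $V_q=B^{-1}G^{1-q/2}$. For $u\in C_c^\infty(\Omega\setminus\{0\})$, a dense class,
\[
\int|\nabla_{\Bn}u|^2dv=\int\Big(w_t-\frac{n-2}2w\Big)^2+A|\nt w|^2=\int|\nabla w|_A^2+\frac{(n-2)^2}4w^2 .
\]
Also $\int V_2u^2dv=\int w^2$, $\int u^2dv=\int Bw^2$ and $\int V_p|u|^pdv=c\int|w|^p$. The substitution $\sinh\tau=y\sinh\rho$ in \eqref{a} gives
\[
a(\rho)=(n-2)\int_1^\infty\frac{y^{1-n}\,dy}{\sqrt{1+y^2\sinh^2\rho}} .
\]
So $a'<0$, $a(0)=1$, and $e^t\sim\rho$ as $\rho\to0$. The same formula shows that $a=e^{-\rho}$ if $n=3$, that $1-a\sim\rho^2\log\frac1\rho$ if $n=4$, and that $1-a\sim\frac{n-2}{2(n-4)}\rho^2$ if $n\ge5$.
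\end{proof}

From now on we work with $\mu(\lambda)=\inf Q_\lambda(w)/\|w\|_p^2$, and call $w$ \emph{normalized} if $w\ge0$ and $\|w\|_p=1$. The embedding $H^1_0(D)\subset L^2(D,B\,dt\,d\theta)=:L^2_B$ is compact. For $\sigma>0$, let
\[
E_\sigma(w)=\int_\C w_t^2+\sigma|\nt w|^2+\nu^2w^2,\qquad S_\sigma=\inf_{H^1(\C)\setminus\{0\}}\frac{E_\sigma(w)}{\|w\|_p^2},
\]
and $\F(w)=E_1(w)-S_1\|w\|_p^2\ge0$. Thus $S_1$ is the Euclidean Hardy--Sobolev constant. Among radial functions, the infimum $S_{\rm rad}$ is attained by
\[
U(t)=(2\cosh\alpha t)^{-\nu/\alpha},\qquad\alpha=\tfrac{p-2}2\nu .
\]
We need the following known results, in which $\sigma$ is reduced to $1$ by rescaling $t$.

\smallskip\noindent
{\bf(F1)} (\cite{FS}, \cite[Corollary 1.3]{DEL}, \cite{CW}.) $S_\sigma=S_{\rm rad}$ if and only if $\sigma\ge\kappa$. In that case, if $s>0$, the extremals are the multiples of translates of $U$. If $s=0$, then $S_\sigma=S\min\{\sigma,\kappa\}^{\frac{n-1}n}$, where $S$ is the Sobolev constant of $\R^n$.

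\smallskip\noindent
{\bf(F2)} (\cite{CW}.) If $s>0$, every minimizing sequence for $S_\sigma$ with $\|w_k\|_p=1$ is precompact in $H^1(\C)$ up to translations in $t$.

\smallskip\noindent
{\bf(F3)} (\cite[Theorem 1, Propositions 2 and 3]{FP}.) Let $s>0$ and $\kappa=1$. Let $d(w)$ be the distance, in the norm $E_1^{1/2}$, from $w$ to the multiples of translates of $U$. Then $E_1(w)\F(w)\ge c\,d(w)^4$. There is an explicit $j>0$ such that $\liminf\F(w_k)/d(w_k)^4\ge j$ for every minimizing sequence with $\|w_k\|_p=1$ and $d(w_k)>0$, with equality for some such sequence. If moreover $\F(w_k)=o(d(w_k)^2)$, then up to a subsequence, translations and orthogonal maps,
\begin{equation}\label{mode}
w_k=c_kU+d(w_k)(\psi+o(1))\quad\text{in }H^1(\C),
\end{equation}
where $\psi$ is the positive multiple of $U^{p/2}\theta_n$ with $E_1(\psi)=1$. Note that $\|\nt w\|_2\le d(w)$.

\smallskip
When $s>0$ the exponent $p$ is subcritical on $\C$. By Moser iteration, a family of normalized extremals for constants $S_\sigma$, with $\sigma$ near $1$, that is precompact in $H^1(\C)$ is uniformly bounded and uniformly small for large $|t|$. The comparison principle and gradient estimates then give, uniformly on the family,
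\begin{equation}\label{decay}
W+|\nabla W|\le Ce^{-\nu'|t|}\qquad\text{for each }\nu'<\nu .
\end{equation}
Observe also that $\nu>\frac{n-2}2$ if $s>0$ and $\kappa\ge1$. We can now define
\begin{equation}\label{Lambda}
\Lambda_n=\frac{n-2}{n-4}\,\sup_W\frac{\int e^{2t}|\nt W|^2}{\int e^{2t}W^2}\quad(n\ge5),\qquad\qquad\Lambda_3=\frac{b^2}{jM}.
\end{equation}
The supremum is over the normalized extremals of $S_1$, while $b=\int e^t|\nt\psi|^2$ and $M=\|U\|_p^{-2}\int e^{2t}U^2$. For $\kappa>1$ these extremals are not radial, and $0<\Lambda_n<\infty$ by (F2) and \eqref{decay}. The constant $M$ is finite exactly when $\nu>1$.

Set $\Sigma=S_1$ if $s>0$, and $\Sigma=S_{A_\Omega}$ if $s=0$. By (F1), $\Sigma=S_1$ in regime (I), and $\Sigma<S_1$ in regime (II).

\begin{lemma}\label{level}
Let $\lambda<\lambda_1$.
\begin{enumerate}
\item $\mu(\lambda)\le\Sigma$, and $\mu(\lambda)$ is attained if $\mu(\lambda)<\Sigma$.
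\item If $\lambda\le0$, and $s=0$ or $A_\Omega\ge\kappa$, then $\mu(\lambda)=\Sigma$ and it is not attained.
\end{enumerate}
\end{lemma}

\begin{proof}
Translating a compactly supported function towards $-\infty$ gives $\mu(\lambda)\le S_1$. If $s=0$, concentrating at $(t,\theta)\in D$ gives also $\mu(\lambda)\le SA(t)^{\frac{n-1}n}$. Hence $\mu(\lambda)\le\Sigma$. Next,
\begin{equation}\label{null}
v_k\rightharpoonup0\text{ in }H^1_0(D)\quad\Longrightarrow\quad Q_\lambda(v_k)\ge\Sigma\|v_k\|_p^2-o(1).
\end{equation}
For $s=0$ this holds because $A\ge A_\Omega$ on $D$. For $s>0$, let $0\le\chi(t)\le1$ equal $1$ near $-\infty$ and be supported in $\{t<T\}$. By local compactness, $\|v_k\|_p=\|\chi v_k\|_p+o(1)$ and $Q_\lambda(v_k)\ge A(T)E_1(\chi v_k)-o(1)$; now let $T\to-\infty$.

Let $w+v_k$ be a normalized minimizing sequence with $v_k\rightharpoonup0$, and $x=\|w\|_p^p$. The Brezis--Lieb lemma and \eqref{null} give $\mu(\lambda)\ge Q_\lambda(w)+\Sigma(1-x)^{2/p}$, while $Q_\lambda(w)\ge\mu(\lambda)x^{2/p}$. If $\mu(\lambda)<\Sigma$, then $x=1$ and $w$ is an extremal.

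In case (2), $Q_\lambda(w)\ge E_{A_\Omega}(w)\ge\Sigma\|w\|_p^2$. Equality would make $|w|$ an extremal for $S_{A_\Omega}$ vanishing on an open subset of $\C$, against the strong maximum principle.
\end{proof}

The function $\mu$ is concave and non-increasing, and tends to $0$ as $\lambda\to\lambda_1$. Set
\[
\lambda_*=\sup\{\lambda<\lambda_1:\ \mu(\lambda)=\Sigma\}\in[-\infty,\lambda_1).
\]
Then $\mu(\lambda)$ is attained for $\lambda>\lambda_*$. It is not attained for $\lambda<\lambda_*$, since an extremal would give $\mu(\lambda_*)<\Sigma$. This proves the first assertion of Theorem \ref{T1}.

\section{Singular solutions and the hyperbolic mass}\label{sec:mass}

We write $\bar z(t)$ for the mean of $z$ over $\Sp$.

\begin{lemma}\label{linear}
Let $z\ge0$ solve $L_\lambda z=0$ near $t=-\infty$. If $z\in H^1$, then $z+|\nabla z|=O(e^{\nu t})$. If $\nu<1$ or $\lambda=0$, then $z=c_1e^{-\nu t}+c_2e^{\nu t}+\zeta$, with $|\zeta|+|\nabla\zeta|=o(e^{\nu t})$.
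\end{lemma}

\begin{proof}
The mean solves $\bar z''=(\nu^2-\lambda B)\bar z$, which has a basis of solutions $e^{\pm\nu t}(1+o(1))$. Harnack's inequality gives $z\le C\bar z$, and the first claim follows. If $\nu<1$ or $\lambda=0$, then $\lambda B\bar z=O(e^{\nu''t})$ for some $\nu''>\nu$, so variation of constants yields the expansion for $\bar z$. Finally, $N(t)=\|z-\bar z\|_{L^2(\Sp)}$ satisfies $N''\ge(\nu^2+1)N$ weakly near $-\infty$, because there $(n-1)A-\lambda B\ge1$. Since $N=O(e^{-\nu t})$, the maximum principle gives $N=O(e^{t\sqrt{\nu^2+1}})$. Elliptic estimates conclude the proof.
\end{proof}

\begin{prop}\label{mass}
Let $\lambda<\lambda_1$, with $\nu<1$ or $\lambda=0$. There is a solution $K_\lambda>0$ of $L_\lambda K_\lambda=0$ in $D$, vanishing on $\partial D$, such that
\[
K_\lambda=e^{-\nu t}+m(\lambda)e^{\nu t}+o(e^{\nu t})\quad\text{as }t\to-\infty .
\]
Every non-negative solution vanishing on $\partial D$ is a multiple of $K_\lambda$. Moreover:
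\begin{enumerate}
\item If $\omega(t)$ is the proportion of $\{t\}\times\Sp$ lying outside $D$, then $m(0)\le-e^{-2\nu t}\omega(t)$ for all $t$. In particular $m(0)<0$.
\item Let $\nu<1$, and let $(\lambda_i,\phi_i)$ be the Dirichlet eigenpairs of $L_0\phi=\lambda B\phi$, orthonormal in $L^2_B$. Then
\begin{equation}\label{series}
2\nu|\Sp|\,\big(m(\lambda)-m(0)\big)=\sum_{i\ge1}\frac{\lambda\lambda_i}{\lambda_i-\lambda}\Big(\int_D BK_0\phi_i\Big)^2 .
\end{equation}
Hence $m$ is continuous and strictly increasing, and has a unique zero, which lies in $(0,\lambda_1)$.
\end{enumerate}
\end{prop}

Since $g^{1/2}e^{\mp\nu t}$ is a multiple of $G^{\frac12\pm\frac{\nu}{n-2}}$, the \emph{mass} $m(\lambda)$ is a positive multiple of the hyperbolic mass of \cite{CGMSF}.

\begin{proof}
Let $H\in H^1(D)$, $H\geq0$, solve $L_0H=0$ with $H=e^{-\nu t}$ on $\partial D$, and put $K_0=e^{-\nu t}-H$. If $\nu<1$, then $K_0\in L^2_B$, and we put $K_\lambda=K_0+\lambda f$, where $f\in H^1_0(D)$ solves $L_\lambda f=BK_0$. As $H$ and $f$ are bounded, $K_\lambda\sim e^{-\nu t}$ at $-\infty$. So $K_\lambda>0$ by the maximum principle, and Lemma \ref{linear} gives the expansion. If $z$ is another non-negative solution, then $z-c_1K_\lambda\in H^1_0(D)$, so it vanishes.

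Extended by $e^{-\nu t}$ outside $D$, the function $H$ is a non-negative supersolution of $L_0$ on $\C$. Thus $e^{\nu t}(\bar H'-\nu\bar H)$ is non-increasing, and it tends to $0$ at $-\infty$. It follows that $e^{-\nu t}\bar H$ is non-increasing, so $-m(0)\ge e^{-\nu t}\bar H(t)\ge e^{-2\nu t}\omega(t)$.

Green's formula on $D\cap\{t>T\}$, with $T\to-\infty$, shows that the left side of \eqref{series} equals $\lambda\int BK_0K_\lambda$. Expanding $f$ in eigenfunctions gives \eqref{series}. Its first term tends to $+\infty$ as $\lambda\to\lambda_1$.
\end{proof}

\section{Test functions}

\begin{prop}\label{test}
In regime {\rm(I)}, $\mu(\lambda)<S_1$ whenever $\lambda_c<\lambda<\lambda_1$.
\end{prop}

\begin{proof}
Let $\tau\to-\infty$ and $\eps=e^\tau$. Fix a cut-off function $\chi(t)$ equal to $1$ for $t\leq T_0$ and to $0$ for $t\ge T_0+1$. If $W$ satisfies \eqref{decay}, then with $W_\tau=W(\cdot-\tau)$,
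\begin{equation}\label{expand}
Q_\lambda(\chi W_\tau)-S_1\|\chi W_\tau\|_p^2=\F(W)-\int_{t<T_0}\big((1-A)|\nt W_\tau|^2+\lambda BW_\tau^2\big)+O(\eps^{2\nu'}).
\end{equation}

\noindent{\bf Case 1:} $\kappa\le1$, $\nu\ge1$ and $\lambda>0$. Take $W=U$, for which $\F(U)=0$, $\nt U=0$, and $\nu'=\nu$ is allowed. The integral $\int_{t<T_0}BU_\tau^2$ is of order $\eps^2$ if $\nu>1$, and of order $\eps^2|\log\eps|$ if $\nu=1$. So \eqref{expand} is negative for small $\eps$.

\smallskip\noindent{\bf Case 2:} $\kappa\le1$, $\nu<1$ and $m=m(\lambda)>0$. Write $U=e^{-\nu t}\zeta(t)$, and take $w=K_\lambda\,\zeta(t-\tau)\in H^1_0(D)$. Since $L_\lambda K_\lambda=0$, we have $Q_\lambda(w)=\int K_\lambda^2\zeta'(t-\tau)^2$. Extend $K_\lambda$ by zero. For $q=2$ and $q=p$, we can write $(e^{\nu t}K_\lambda)^q=1+e^{2\nu t}k_q$, where $k_q$ is bounded on $\C$ and tends to $qm$ at $-\infty$. By dominated convergence,
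\begin{align*}
\eps^{2\nu}Q_\lambda(w)&=E_1(U)+(2m+o(1))\,\eps^{2\nu}\int_\C\zeta'^2,\\
\eps^{p\nu}\|w\|_p^p&=\|U\|_p^p+(pm+o(1))\,\eps^{2\nu}\int_\C e^{2\nu t}U^p .
\end{align*}
We have $-U''+\nu^2U=cU^{p-1}$ with $c=E_1(U)/\|U\|_p^p$. Multiplying by $e^{2\nu t}U$ gives $-\zeta\zeta''+2\nu\zeta\zeta'=ce^{2\nu t}U^p$. As $\zeta$ increases from $0$ to $1$, we get $c\int_\C e^{2\nu t}U^p=\int_\C\zeta'^2+\nu|\Sp|$. Therefore
\[
\frac{Q_\lambda(w)}{\|w\|_p^2}=S_1\Big(1-\frac{2\nu|\Sp|\,m}{E_1(U)}\,\eps^{2\nu}+o(\eps^{2\nu})\Big)<S_1 .
\]

\noindent{\bf Case 3:} $\kappa>1$. Take for $W$ an extremal of $S_1$, which is not radial, and $\nu'>\frac{n-2}2$. If $n\ge5$, then \eqref{expand} equals
\[
-\eps^2\Big(\frac{n-2}{n-4}\int e^{2t}|\nt W|^2+\lambda\int e^{2t}W^2+o(1)\Big),
\]
which is negative for a suitable $W$ when $\lambda>-\Lambda_n$. If $n=4$, the angular integral in \eqref{expand} is at least $c\eps^2|\log\eps|$ and the other terms are $O(\eps^2)$. If $n=3$, it is at least $c\eps$ and the other terms are $o(\eps)$. So in these two dimensions every $\lambda$ works.

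\smallskip\noindent{\bf Case 4:} $\kappa=1$, $n=3$, $\nu>1$ and $\lambda>-\Lambda_3$. By (F3), there is a minimizing sequence $v_k$ with $d_k:=d(v_k)\to0$ and $\F(v_k)\sim jd_k^4$. We first replace it by one with uniform decay. Let $b_0=\|\nt\psi\|_2^2$ and $\eta_k=2jd_k^2/b_0$. Let $W_k$ be a normalized extremal for $S_{1-\eta_k}$, and $e_k=d(W_k)$. Testing $S_{1-\eta_k}$ with $v_k$ and using \eqref{mode}, we get
\[
\F(W_k)-\eta_k\|\nt W_k\|_2^2=S_{1-\eta_k}-S_1\le-jd_k^4+o(d_k^4).
\]
Hence $e_k>0$ and $\F(W_k)\le\eta_ke_k^2$. By (F3), $e_k=O(d_k)$ and \eqref{mode} applies to $W_k$. The last display then gives $j(e_k^2-d_k^2)^2\le o(d_k^4)$. So $e_k\sim d_k$ and $\F(W_k)\sim jd_k^4$.

After translation, $W_k\to U/\|U\|_p$, and \eqref{decay} holds uniformly with $\nu'>1$. Take $W=W_k$ and $\eps=jd_k^2/b$. By \eqref{asyA}, \eqref{mode} and Fatou's lemma, \eqref{expand} is at most
\[
jd_k^4-2b\eps d_k^2-\lambda M\eps^2+o(\eps^2)=-M\eps^2\big(\Lambda_3+\lambda+o(1)\big)<0. \qedhere
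\]
\end{proof}

\section{Local inequalities and concentration of extremals}

In this section, $w_k$ denotes a normalized extremal, for a parameter $\lambda_k$, on a domain $D_k$. The $\lambda_k$ are bounded, and the $D_k$ lie in a fixed half-cylinder. Thus
\begin{equation}\label{EL}
L_{\lambda_k}w_k=\mu_kw_k^{p-1}\ \text{ in }D_k,\qquad 0<\mu_k\le S_1 .
\end{equation}
We write $y_k(t)=\int_{\Sp}|\nt w_k|^2d\theta$, and pass to subsequences without mention.

\begin{lemma}[Decay of the angular energy]\label{angular}
Let $s>0$, and suppose that $w_k(\cdot+t_k)$ converges in $H^1(\C)$. Let $\{t<T_k\}\subset D_k$, where $T_k-t_k\to\infty$ and $T_k$ lies below a fixed, sufficiently negative number. Set $\delta_k^2=\int_{-\infty}^{T_k}y_k\,dt$ and $\beta=\sqrt{2(n-1)}$. Then for large $k$,
\[
y_k(t)\le C\delta_k^2e^{-\beta|t-t_k|}+y_k(T_k)e^{\beta(t-T_k)}\qquad\text{for }t\le T_k ,
\]
with $C$ independent of $k$ and $T_k$.
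\end{lemma}

\begin{proof}
By Moser iteration, $w_k$ is uniformly bounded, and $(p-1)\mu_kw_k^{p-2}\le\nu^2/2$ for $|t-t_k|\ge L$, with $L$ fixed. The functions $v_{il}=(\theta_i\partial_l-\theta_l\partial_i)w_k$, $i<l$, have zero spherical mean, satisfy $\sum v_{il}^2=|\nt w_k|^2$, and solve $L_{\lambda_k}v=(p-1)\mu_kw_k^{p-2}v$. Local estimates give $y_k\le C\delta_k^2$ for $|t-t_k|\le L$. Elsewhere in $\{t<T_k\}$, the Poincar\'e inequality on $\Sp$ gives
\[
y_k''\ge2\sum\int_{\Sp}v_{il}\,\partial_t^2v_{il}\ge2\Big((n-1)A+\frac{\nu^2}2-\lambda_kB\Big)y_k\ge\beta^2y_k .
\]
Since $y_k$ is integrable, the maximum principle yields the claim.
\end{proof}

\begin{prop}[The sharp inequality near the origin]\label{pole}
In regime {\rm(I)}, let $\lambda<\min\{\lambda_c,0\}$. There is $T$ such that $Q_\lambda(w)\ge S_1\|w\|_p^2$ for all $w\in H^1_0(\{t<T\})$.
\end{prop}

\begin{proof}
If $\kappa<1$, take $A(T)\ge\kappa$ and use (F1). Let now $\kappa\ge1$, so that $s>0$, and suppose the claim fails. By Lemma \ref{level}, there are extremals $w_k$ on $\{t<T_k\}$, $T_k\to-\infty$, with $\mu_k<S_1$. Equivalently,
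\begin{equation}\label{contra}
\F(w_k)+|\lambda|\int Bw_k^2<\int(1-A)y_k\,dt .
\end{equation}
Since $E_1(w_k)\le S_1/A(T_k)$, (F2) gives $t_k$ such that $w_k(\cdot+t_k)\to W$, a normalized extremal of $S_1$. As $W>0$, we have $T_k-t_k\to\infty$. Lemma \ref{angular} applies, with $y_k(T_k)=0$. Put $\eps_k=e^{t_k}$. By Fatou's lemma,
\[
\liminf\eps_k^{-2}\int Bw_k^2\ge\int e^{2t}W^2 .
\]

\noindent{\bf Case 1:} $\kappa>1$. Then $n\ge5$, because $\lambda_c>-\infty$. As $\beta>2$, dominated convergence in \eqref{contra} gives $|\lambda|\int e^{2t}W^2\le\frac{n-2}{n-4}\int e^{2t}|\nt W|^2$. This contradicts $\lambda<-\Lambda_n$.

\smallskip\noindent{\bf Case 2:} $\kappa=1$ and $n\ge4$. Let $d_k=d(w_k)\ge\delta_k$. Since $1-A\le Ce^{3t/2}$, the right side of \eqref{contra} is at most $C\eps_k^{3/2}d_k^2\le\F(w_k)+C\eps_k^3$, by (F3) and Young's inequality. This contradicts $\int Bw_k^2\ge c\eps_k^2$.

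\smallskip\noindent{\bf Case 3:} $\kappa=1$ and $n=3$. We may assume $W=U/\|U\|_p$. Here $\beta=2$, and the right side of \eqref{contra} is at most $C\eps_kd_k^2$. Hence $d_k>0$, $\F(w_k)=o(d_k^2)$, and \eqref{mode} holds. By dominated convergence, the right side of \eqref{contra} is $(2b+o(1))\eps_kd_k^2$. Thus
\[
|\lambda|\int Bw_k^2\le(2b+o(1))\eps_kd_k^2-(j-o(1))d_k^4\le\Big(\frac{b^2}j+o(1)\Big)\eps_k^2 .
\]
So $|\lambda|M\le b^2/j$. This is absurd if $\nu\le1$, and contradicts $\lambda<-\Lambda_3$ if $\nu>1$.
\end{proof}

\begin{prop}[The sharp inequality near the boundary]\label{bdry}
Let $s=0$, $A_\Omega\le\kappa$, and let $x_0\in\partial D\cap\{t=T_\Omega\}$. For every $\lambda\in\R$, there is a neighborhood $N$ of $x_0$ such that $Q_\lambda(w)\ge\Sigma\|w\|_p^2$ for all $w\in H^1_0(D\cap N)$.
\end{prop}

\begin{proof}
We return to the unit ball, and set $v=\big(\frac2{1-r^2}\big)^{\frac{n-2}2}u$ and $\ell(x)=\max_{\overline\Omega}r-|x|$. Suppose that $v$ is supported in $\overline\Omega\cap\{|x-x_0|\le\eta\}$, with $\eta$ small, and that $\int|v|^pdx=1$. Then $Q_\lambda(w)\ge\int|\nabla v|^2dx-C\int v^2dx$. Since $\Sigma=SA_\Omega^{\frac{n-1}n}$ and $A'<0$,
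\[
\Sigma\|w\|_p^2=S\Big(\int(A_\Omega/A)^{\frac{n-1}{n-2}}|v|^pdx\Big)^{2/p}\le S-c\int\ell|v|^pdx .
\]
With $\mathcal D=\int|\nabla v|^2dx-S\ge0$, it therefore suffices to prove that
\begin{equation}\label{claim}
\int v^2dx\le C\eta\Big(\mathcal D+\int\ell|v|^pdx\Big).
\end{equation}
H\"older's inequality gives $\int v^2dx\le C\eta^2$, so we may assume that $\mathcal D$ is smaller than any fixed constant. By the Bianchi--Egnell inequality \cite{BE}, there is a function $\Phi=c'\eps^{\frac{n-2}2}(\eps^2+|x-\xi|^2)^{-\frac{n-2}2}$ with $\|v-\Phi\|_p^2\le C\mathcal D\le\frac1{16}$. In particular $c'$ is bounded. Since $\Phi^2\le C\eps|x-\xi|^{1-n}$, we obtain
\[
\int v^2dx\le C\eta\eps+C\eta^2\mathcal D .
\]
A spherical shell of width $c_0\eps$ meets a ball of radius $L\eps$ in a set of volume at most $Cc_0L^{n-1}\eps^n$. Choosing $L$ large and then $c_0$ small, depending only on $n$, we get $\|\Phi\|_{L^p(\{0\le\ell\le c_0\eps\})}\le\frac14$. Hence $\|v\|_{L^p(\{\ell\ge c_0\eps\})}\ge\frac12$, and $\int\ell|v|^pdx\ge2^{-p}c_0\eps$. This proves \eqref{claim}.
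\end{proof}

For the rest of this section, we assume that $\mu(\lambda)=\Sigma$ for some $\lambda<\lambda_1$, that $\mu_k\le\Sigma$, $\mu_k\to\Sigma$, and that one of the following holds:
\begin{itemize}
\item[(a)] $D_k=D$ and $\lambda_k\to\lambda$;
\item[(b)] $s>0$, $\kappa<1$, $\lambda_k=\lambda=0$, and the $D_k$ are half-cylinders decreasing to $D$.
\end{itemize}
The sequence $w_k$ is bounded in $H^1(\C)$. Its weak limit $w\in H^1_0(D)$ satisfies $\Sigma\|w\|_p^2\le Q_\lambda(w)=\Sigma\|w\|_p^p$ and $\|w\|_p\le1$. So either $w$ is an extremal for $\mu(\lambda)$, or $w=0$. {\bf We assume that $w=0$.} We regard $-\infty$ as a point of $\overline D$, and all cut-off functions are smooth and constant near it.

\begin{lemma}\label{conc}
The measures $w_k^p\,dt\,d\theta$ converge to a Dirac mass at a point $x_0$. Either $x_0=-\infty$ and $\Sigma=S_1$, or $s=0$, $A_\Omega\le\kappa$ and $x_0\in\partial D\cap\{t=T_\Omega\}$. If $\chi$ vanishes near $x_0$, then for large $k$,
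\begin{equation}\label{cacc}
\|\chi w_k\|_{H^1}^2\le C\int_{\operatorname{supp}\chi}Bw_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the limit probability measure. Testing \eqref{EL} with $\chi^2w_k$ gives
\begin{equation}\label{loc}
Q_0(\chi w_k)=\mu_k\int\chi^2w_k^p+\int\big(|\nabla\chi|_A^2+\lambda_kB\chi^2\big)w_k^2 .
\end{equation}
By \eqref{null}, $(\int|\chi|^pd\pi)^{2/p}\le\int\chi^2d\pi$ for all $\chi$. This is the reverse of H\"older's inequality, so $\pi$ is a Dirac mass. Now apply \eqref{loc} with $\chi$ supported in smaller and smaller neighborhoods of $x_0$. If $x_0=-\infty$, we get $S_1\le\Sigma$. If $x_0=(t_0,\theta_0)$, then $s=0$ by Rellich's theorem, and the sharp Sobolev inequality gives $SA(t_0)^{\frac{n-1}n}\le\Sigma$. This forces $t_0=T_\Omega$ and $A_\Omega\le\kappa$. Finally, if $\chi$ vanishes near $x_0$, then $\int\chi^2w_k^p=o(1)\|\chi w_k\|_p^2$ by H\"older's inequality, and \eqref{loc} yields \eqref{cacc}.
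\end{proof}

\begin{prop}\label{L2}
Assume {\rm(a)}, and that $x_0\ne-\infty$ or $\nu\ge1$. Then there is no $\lambda'>\lambda$ and no neighborhood $N$ of $x_0$ such that $Q_{\lambda'}\ge\Sigma\|\cdot\|_p^2$ on $H^1_0(D\cap N)$.
\end{prop}

\begin{proof}
Suppose that there are. Take cut-off functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $N$ and $\chi_2$ vanishes near $x_0$. For $w\in H^1_0(D)$,
\begin{equation}\label{IMS}
Q_{\lambda'}(w)=\sum_{i=1}^2\Big(Q_{\lambda'}(\chi_iw)-\int|\nabla\chi_i|_A^2w^2\Big),\qquad\|w\|_p^2\le\sum_{i=1}^2\|\chi_iw\|_p^2 .
\end{equation}
Since $\mu(\lambda)=\Sigma$, it follows that $Q_{\lambda'}(w)\ge\Sigma\|w\|_p^2-C\int_{\operatorname{supp}\chi_2}Bw^2$. Taking $w=w_k$, we obtain
\[
(\lambda'-\lambda_k)\int Bw_k^2\le C\int_{\operatorname{supp}\chi_2}Bw_k^2 .
\]
By this and \eqref{cacc}, the functions $w_k/\|w_k\|_{L^2_B}$ converge, weakly in $H^1$ away from $x_0$, to a \emph{non-zero} limit $z\ge0$. Moreover $z\in L^2_B$, $L_\lambda z=0$ in $D$, and $z=0$ on $\partial D\setminus\{x_0\}$. Let $\phi_1>0$ be the first eigenfunction. If $\chi$ vanishes near $x_0$, testing with $\chi\phi_1$ gives
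\begin{equation}\label{remov}
(\lambda_1-\lambda)\int B\chi z\phi_1=\int z\big(2\langle\nabla\chi,\nabla\phi_1\rangle_A+\phi_1\Delta_A\chi\big).
\end{equation}
If $x_0\in\partial D$, let $\chi$ cut off the ball of radius $\delta$ around $x_0$. As $\phi_1\le C\delta$ there, the right side is $O(\delta^{n/2-1})$. If $x_0=-\infty$, let $\chi$ go from $0$ to $1$ on $[T-1,T]$. By Lemma \ref{linear} and $\nu\ge1$, the right side is at most $C(\int_{t<T}Bz^2)^{1/2}$. In both cases it tends to $0$. So $\int Bz\phi_1=0$, a contradiction.
\end{proof}

\begin{prop}\label{posmass}
Assume that $x_0=-\infty$, and either that {\rm(a)} holds with $\nu<1$ and $\kappa\le1$, or that {\rm(b)} holds. Then $m(\lambda)\ge0$.
\end{prop}

\begin{proof}
{\bf Step 1:} The profile away from the origin. Let $h_k^2=\int_{t>T_0}w_k^2$. Since $w_k\to0$ in $L^p_{\rm loc}$, Moser iteration shows that $w_k\to0$ locally uniformly in $D$. By \eqref{cacc} and Harnack's inequality, $w_k/h_k$ is bounded in $H^1(\{t>T\})$ for every $T$, and it converges in $C^1_{\rm loc}(\{t\le T_0\})$. The limit is a non-zero, non-negative solution of $L_\lambda z=0$ vanishing on $\partial D$. It is therefore a multiple of $K=K_\lambda$. After multiplying $h_k$ by a constant, $w_k/h_k\to K$.

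On $(-\infty,T_0]$ we have $\bar w_k''\le(\nu^2+Ce^{2t})\bar w_k$, and the Cauchy data of $\bar w_k$ at $T_0$ are $O(h_k)$. Comparison with the corresponding linear equation gives
\begin{equation}\label{mean}
\bar w_k(t)\le Ch_ke^{-\nu t}\qquad\text{for }t\le T_0 .
\end{equation}

\noindent{\bf Step 2:} Comparison with the whole cylinder. Fix $T<\min\{T_0,0\}$; the constants below do not depend on it. Let $\tilde w_k=w_k$ for $t\le T$, and $\tilde w_k=w_k(T,\theta)e^{-\nu(t-T)}$ for $t\geq T$. Multiply \eqref{EL} by $w_k$ and integrate over $\{t<T\}$. Since $\mu_k\int_{t<T}w_k^p\le S_1\|\tilde w_k\|_p^2$, we obtain
\[
\F(\tilde w_k)\le\int_{t<T}\big((1-A)|\nt w_k|^2+\lambda_kBw_k^2\big)+I_T(w_k),
\]
where
\[
I_T(w)=\int_{\{T\}\times\Sp}\Big(w(w_t+\nu w)+\frac1{2\nu}|\nt w|^2\Big)d\theta .
\]
Now $\int_{\Sp}w_k^2\le|\Sp|\bar w_k^2+y_k$. So \eqref{asyA} and \eqref{mean} give
\begin{equation}\label{key}
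\F(\tilde w_k)\le C\int_{-\infty}^Te^ty_k\,dt+I_T(w_k)+h_k^2\,o_T(1),
\end{equation}
where $o_T(1)$ stands for $Ce^{2(1-\nu)T}$ in case (a), and for $0$ in case (b).

\smallskip\noindent{\bf Step 3:} Absorbing the angular energy. If $\kappa<1$, then (F1) gives $\F(\tilde w_k)\ge(1-\kappa)\int_{-\infty}^Ty_k\,dt$. This absorbs the integral in \eqref{key} when $T$ is sufficiently negative.

If $\kappa=1$, then $s>0$, since $\Sigma=S_1$. By \eqref{cacc}, $E_1(w_k)\to S_1$, so $w_k(\cdot+t_k)$ converges to a positive function for some $t_k\to-\infty$. By \eqref{mean}, $e^{\nu t_k}\le Ch_k$, and so $e^{2t_k}=o(h_k^2)$. Lemma \ref{angular} with $T_k=T$, and the bound $\F(\tilde w_k)\ge c\delta_k^4$ from (F3), give
\[
C\int_{-\infty}^Te^ty_k\,dt\le C'e^{t_k}\delta_k^2+C'y_k(T)\le\F(\tilde w_k)+o(h_k^2)+C'y_k(T).
\]

In both cases, we divide \eqref{key} by $h_k^2$ and let $k\to\infty$, to get
\[
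0\le I_T(K)+C'\int_{\{T\}\times\Sp}|\nt K|^2d\theta+o_T(1).
\]
By Lemma \ref{linear}, the right side tends to $2\nu|\Sp|\,m(\lambda)$ as $T\to-\infty$.
\end{proof}

\section{Existence and non-existence results for compact subdomains of $\Bn$}

\noindent{\bf Proof of Theorem \ref{T1}:} In regime (I), Proposition \ref{test} gives $\lambda_*\le\lambda_c$. If $s=0$, then $\lambda_*\ge0$ by Lemma \ref{level}. If $s>0$ and $\lambda_c>-\infty$, apply \eqref{IMS} with $x_0=-\infty$. Proposition \ref{pole} controls $\chi_1w$. Since $p<2^*$ and $\chi_2w$ has bounded support, $\Sigma\|\chi_2w\|_p^2\le Q_0(\chi_2w)+C\int B(\chi_2w)^2$. Hence $Q_{\lambda}\ge\Sigma\|\cdot\|_p^2$ for $\lambda$ sufficiently negative, and $\lambda_*$ is finite.

Suppose now that $\lambda_*$ is finite and that $\mu(\lambda_*)$ is not attained. Normalized extremals for $\lambda_k\downarrow\lambda_*$ then converge weakly to $0$, and concentrate at a point $x_0$ by Lemma \ref{conc}. Propositions \ref{bdry} and \ref{L2} rule out $x_0\in\partial D$. So $x_0=-\infty$ and $\Sigma=S_1$, which means that we are in regime (I).
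\begin{itemize}
\item If $\nu\ge1$, then $\lambda_c\le0$, and Propositions \ref{pole} and \ref{L2} give $\lambda_*\ge\lambda_c$.
\item If $\nu<1$, then $\kappa\le1$, since otherwise $n=3$ and $\lambda_c=-\infty$. Proposition \ref{posmass} gives $m(\lambda_*)\ge0$, that is, $\lambda_*\ge\lambda_c$.
\end{itemize}
This proves (1). It also shows that $\mu(\lambda_*)$ is attained in regime (II), and then $\lambda_*>0$ by Lemma \ref{level}(2). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:} Part (1) follows from Lemma \ref{level} and Proposition \ref{test}. Part (2) follows from Propositions \ref{test} and \ref{pole}. For (3), let $D=\{t<T\}$ and $\lambda=\lambda_c>0$. It suffices to show that
\begin{equation}\label{strict}
Q_{\lambda}(w)>S_1\|w\|_p^2\qquad\text{for all }w\in H^1_0(D)\setminus\{0\}.
\end{equation}

\noindent{\bf Step 1:} Radial functions. The function $K=K_\lambda$ is radial, by uniqueness. Now $e^{-\nu t}(K'+\nu K)$ has derivative $-\lambda Be^{-\nu t}K<0$, and tends to $2\nu m(\lambda)=0$ at $-\infty$. So $e^{\nu t}K$ is decreasing, and $\xi(t)=\int_{-\infty}^tK^{-2}$ satisfies $K^2<(2\nu\xi)^{-1}$. For a radial, compactly supported $w=K\zeta$,
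\[
Q_\lambda(w)=\int\zeta_\xi^2\,d\xi\,d\theta\ge S_{\rm rad}\Big(\int(2\nu\xi)^{-\frac{p+2}2}|\zeta|^pd\xi\,d\theta\Big)^{2/p}.
\]
The inequality is the definition of $S_{\rm rad}$, written in the variables $\xi=e^{2\nu t}/2\nu$, $w=e^{-\nu t}\zeta$. It extends to all radial $w$ by Fatou's lemma. Since $\|w\|_p^p=\int K^{p+2}|\zeta|^pd\xi\,d\theta$ and $S_{\rm rad}=S_1$, we get \eqref{strict} for radial functions.

\smallskip\noindent{\bf Step 2:} Symmetrization (see \cite{Ba}). We have
\[
\frac{d}{d\rho}\log V_q=\frac{(q+2)(n-2)}{2a(\rho)\sinh\rho}-2(n-1)\coth\rho ,
\]
which is negative for small $\rho$ if $q<2^*$. So if $s>0$, $\gamma\ge0$ and $R$ is small, Schwarz symmetrization in $\Bn$ does not increase the quotient in \eqref{mu}, and \eqref{strict} follows.

If $s=0$ and $\gamma>0$, put $\sigma=A(T)$, $x=e^{\sqrt\sigma\,t}\theta$ and $v=|x|^{-\frac{n-2}2}w$. Then $\|w\|_p^p=\sigma^{-1/2}\int|v|^pdx$, and
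\[
Q_\lambda(w)\ge\sqrt\sigma\int\big(|\nabla v|^2-Pv^2\big)dx,\qquad P=\frac{\sigma\frac{(n-2)^2}4-\nu^2+\lambda B}{\sigma|x|^2},
\]
with equality for radial $w$. Now $B'\le2B$, and $\lambda B\le\lambda_1e^{2T}\le C$, as one sees by testing $\lambda_1$ with a fixed bump in $\{T-1<t<T\}$. As $T\to-\infty$, we have $\sigma\to1$ and $\sigma\frac{(n-2)^2}4-\nu^2\to\gamma>0$. So $P$ is positive and radially decreasing for small $R$, and Euclidean symmetrization reduces \eqref{strict} to Step 1. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T3}:} (1) As $\rho\to\infty$, $V_2$ stays bounded and $V_p\to\infty$. Moving a fixed test function to infinity by isometries, we see that $\mu_{\gamma,\lambda}(B_R)$ is smaller than any given positive number for $\lambda\le0$ fixed and $R$ large. Hence $\lambda_*(B_R)\to-\infty$.

Let $\kappa<1$ and $\nu\ge1$, and let $\mu^T$ be the value of $\mu(0)$ on $\{t<T\}$. It is non-increasing in $T$. It is also continuous, because $A(t+\tau)/A(t)\to1$ uniformly on $\{t\le T\}$ as $\tau\to0$. It equals $S_1$ when $A(T)\ge\kappa$, and tends to $0$ as $T\to\infty$. Let $T_*$ be the largest $T$ with $\mu^T=S_1$, and let $R_*\ge R_0$ be the corresponding radius.

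Extremals on $\{t<T_k\}$, $T_k\downarrow T_*$, are in situation (b). Since $m(0)<0$, Proposition \ref{posmass} shows that their weak limit is not zero. So $\mu^{T_*}$ is attained, and $R_*>R_0$ by Lemma \ref{level}(2).

By the strong maximum principle, an extremal cannot vanish on an open subset of its domain. If $\Omega\subsetneq B_{R_*}$, it follows that $\mu(0)=S_1$ is not attained on $\Omega$. If $\Omega\supsetneq B_{R_*}$, the extremal of $B_{R_*}$ is not extremal on $\Omega$, so $\mu(0)<S_1$ and $\lambda_*<0$. Theorem \ref{T1}, with $\lambda_c=0$, gives the three intervals.

\smallskip
(2) Fix a ball $\Omega_0\Subset\Bn$ with $0\in\partial\Omega_0$, and with $\Omega_0\Subset B_{R_0}$ if $s=0$. Let $\Omega_k\ni0$ be Euclidean translates of $\Omega_0$ converging to $\Omega_0$. They are geodesic balls, in regime (I) for large $k$. Approximating the first eigenfunction of $\Omega_0$, we find $\lambda^0\in(0,\lambda_1(\Omega_0))$ and a test function $\phi$, compactly supported in $\Omega_0$, with $Q_{\lambda^0}(\phi)<S_1\|\phi\|_p^2$. Hence $\lambda_*(\Omega_k)<\lambda^0$ for large $k$.

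Taking weak limits of eigenfunctions gives $\liminf\lambda_1(\Omega_k)\ge\lambda_1(\Omega_0)>\lambda^0$. Also $0\le K_0\le e^{-\nu t}$, so $K_0$ is bounded in $L^2_B$ uniformly in $k$. By \eqref{series}, the masses of $\Omega_k$ satisfy $m_k(\lambda^0)\le m_k(0)+C$. On the other hand, $\Omega_0$ lies in a half-space whose boundary contains $0$. So Proposition \ref{mass}(1) gives $\limsup m_k(0)\le-\frac12e^{-2\nu t}$ for every $t$, that is, $m_k(0)\to-\infty$. For large $k$ we conclude that $m_k(\lambda_*)<m_k(\lambda^0)<0$. Thus $\lambda_*<\lambda_c$, and $\mu(\lambda_*)$ is attained by Theorem \ref{T1}.

The Euclidean problem, for the operator $-\Delta-\gamma|x|^{-2}-\lambda$ and the weight $|x|^{-s}$, corresponds to $t=\log|x|$, $A\equiv1$ and $B=e^{2t}$. Section \ref{sec:mass} and the argument just given apply unchanged, so the mass at the threshold $\lambda_*(\Omega_k)$ is negative. By \cite[Theorem 3(ii)]{GR}, if $s>0$ or $\gamma>0$, and $\nu<1$, then the mass at the threshold vanishes unless the infimum is attained there. So it is attained. \hfill$\Box$

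\begin{remark}
If $\lambda\le0$, every non-zero radial $w\in H^1_0(D)$ satisfies $Q_\lambda(w)>S_{\rm rad}\|w\|_p^2$. So the extremals found above on $B_R$ for $\lambda\le0$ are never radial. The proof of Theorem \ref{T3}(1) also shows that the infimum \eqref{mu} is zero on the whole of $\Bn$ when $\lambda=0$. Thus the inequality of \cite[Lemma 1.1]{CGMSF}, which holds for radial functions, does not extend to all of $H^1(\Bn)$ when $s<2$. We have not used it.
\end{remark}

\begin{remark}
Theorem \ref{T1} does not decide whether $\mu(\lambda_c)$ is attained when $\lambda_*=\lambda_c$. By Theorem \ref{T3}(1), this depends on the domain and not only on the parameters. We have no formula for $\lambda_*$ when it differs from $\lambda_c$. Finally, for $n=3$, $-\frac34<\gamma<0$ and $\kappa\le1$, we do not know whether $\lambda_*=\lambda_c$ on small balls centered at the origin.
\end{remark}

\end{document}
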